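\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\SW}{\mathrm{SW}_{n,N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1\,|\,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Kerov's central limit theorem with optimal regularity]{Kerov's central limit theorem for Schur-Weyl measures: optimal regularity and maximal deviation}
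\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Kerov's central limit theorem for the Schur-Weyl measure of $(\C^N)^{\otimes n}$ and for every test function in $H^{-1/2}_{\mathrm{loc}}$, assuming only that $n$ and $N$ go to infinity. This regularity is also necessary in the bulk. We then show that the uniform distance between the rescaled diagram and its limit shape is equivalent to $2\log\min(N,\sqrt n)/(\pi\sqrt n)$. Both results include the Plancherel measure. The proofs rest on uniform estimates for the Charlier ensemble.
\end{abstract}
\maketitle

The symmetric group permutes the factors of $(\C^N)^{\otimes n}$, and the relative dimensions of the isotypic components form the \textbf{Schur-Weyl measure} $\SW$ on partitions of size $n$. Its limit as $N\to\infty$ is the Plancherel measure. Set $c=\sqrt n/N$, and let $\lambda^*$ be the profile of a random diagram in Russian coordinates, rescaled by $1/\sqrt n$. When $c$ converges, P. Biane proved that $\lambda^*$ is close to an explicit curve $\Omega_c$ (\cite{Bia01}). In the same regime, P.-L. M\'eliot showed in \cite{Mel10} that the integrals against polynomials of the \textbf{deviation}
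$$\Xi(s)=\frac{\sqrt n}{2}\,(\lambda^*-\Omega_c)(c+s)$$
converge in law to those of the generalized gaussian process
$$\Xi_\infty(2\cos\phi)=\frac1\pi\sum_{k\geq2}\frac{\xi_k}{\sqrt k}\,\sin k\phi ,$$
where the $\xi_k$ are independent standard normal variables. This is the process found by S. Kerov for the Plancherel measure (\cite{Ker93}, \cite{IO02}).\medskip

Polynomial observables have been treated for many other measures, see \cite{Sni06}, \cite{DS19} and \cite{Rap25}. Less is known about rough test functions. The theorems of J. Breuer and M. Duits on orthogonal polynomial ensembles (\cite{BD17}) are relevant to the poissonized model, and their regularity assumption corresponds to continuous test functions of $\Xi$. For the Plancherel measure itself, J. Fulman recently obtained the central limit theorem for continuous test functions, with the expectation as centering (\cite[Lemma 5]{Ful26}). L. Bogachev and Z. Su showed that its fluctuations at a point of the bulk have order $\sqrt{\log n}$ (\cite{BS06}). On the other hand, $\Xi_\infty$ can be tested against all of $H^{-1/2}$, a full half derivative below $L^2$. For random matrices, the corresponding threshold is studied in \cite{SW13}, \cite{LS22} and \cite{Zha26}.\medskip

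Our main result, Theorem \ref{main} in \S\ref{kerov}, reaches this threshold. As soon as
$$\Lambda=\min(N,\sqrt n)\to\infty,$$
with no condition on $c$, one has $\scal{f}{\Xi}\to\scal{f}{\Xi_\infty}$ in law for every $f\in H^{-1/2}_{\mathrm{loc}}(\R)$. The centering is the limit shape, and $f$ may be singular at the edges $\pm2$. Conversely, if the primitive of $f$ is not in $H^{1/2}(-2,2)$, then no centering makes $\scal{f}{\Xi}$ tight. Our second result, Theorem \ref{maximum} in \S\ref{max}, gives the exact rate in Biane's theorem:
$$\|\lambda^*-\Omega_c\|_\infty\sim\frac{2\log\Lambda}{\pi\sqrt n}\qquad\text{in probability.}$$
For the Plancherel measure the rate is $\log n/(\pi\sqrt n)$. This is the analogue for partitions of the optimal rigidity theorem of \cite{CFLW21}.\medskip

We work with the Charlier ensemble (\S\ref{charlier}). Its mean counting function solves a differential equation in the Poisson parameter, of the kind used for Wishart matrices in \cite{GT05}. From this equation we derive estimates that are uniform in all the parameters (\S\ref{laguerre}). They give $H^{1/2}$ bounds on the mean and on the exponential moments (\S\ref{moments}), which survive conditioning on the size (\S\ref{depoisson}). For the maximum, we combine the cumulant formula of M. Berg\`ere and B. Eynard (\cite{BE09}, see \S\ref{meso}) with N. Kistler's multiscale second moment method (\cite{Kis15}).

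\section{Schur-Weyl measures and Charlier ensembles}\label{charlier}

All limits are taken along a sequence of pairs $(n,N)$ with $\Lambda\to\infty$. The symbols $\lesssim$ and $\asymp$ hide absolute constants, and $\Lambda$ is assumed large. We set
$$L=\sqrt n,\qquad a=n/N=cL,\qquad t=N+a+Ls,\qquad t_\pm=N+a\pm2L .$$
A function is regarded indifferently as a function of $s$ or of $t$, and we write $\Xi_t$ for $\Xi(s)$. The seminorm
$$[F]_I^2=\iint_{I^2}\frac{|F(x)-F(y)|^2}{|x-y|^2}\,dx\,dy,\qquad [F]=[F]_\R,$$
which defines $H^{1/2}$, is the same in both variables.

A partition with at most $N$ parts is encoded by the \textbf{particles} $x_i=\lambda_i+N-i\in\N$, $1\leq i\leq N$. Let $h_\lambda(t)$ be the length of $[t,\infty)\cap\bigcup_i[x_i,x_i+1]$, and let
$$h_\infty(t)=\frac1\pi\,\mathrm{area}\,\big\{z\in\C:\ |z-\sqrt a|^2\leq N,\ |z|^2\geq t\big\}.$$
For $t>0$ one has $h_\infty'=-\gamma/\pi$. Here $\gamma$ equals $0$ or $\pi$ on each side of the \textbf{bulk} $(t_-,t_+)$, and in the bulk
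\begin{equation}\label{gamma}
\cos\gamma=\frac{t+a-N}{2\sqrt{at}},\qquad \sin\gamma=\frac{\sqrt Q}{2\sqrt{at}},\qquad Q=4tN-(t+N-a)^2=n(4-s^2).
\end{equation}
Biane's curve satisfies $\Omega_c'(c+s)=1-2\gamma/\pi$ for $t>0$, so
$$\Xi_t=h_\lambda(t)-h_\infty(t).$$
This vanishes for $t\leq0$. On each side of the bulk it has a deterministic sign, and its modulus decreases away from the edge. For $F\in L^1_{\mathrm{loc}}$, let $\bar F(x)=\int_x^{x+1}F\,dt$. Then
\begin{equation}\label{pairing}
\scal{F'}{\Xi}:=-\int F\,\Xi'\,ds=\sum_i\bar F(x_i)-\frac1\pi\int_0^\infty F\gamma\,dt .
\end{equation}

Let $\proba$ be the mixture of the measures $\mathrm{SW}_{n',N}$, with $n'$ a Poisson variable of mean $n$. We keep the above formula for $\Xi_t$, and $\esper$ always refers to $\proba$. The RSK shape of a word grows when letters are added, and $n$ is a median of $n'$. Hence, for any event $\mathcal A$ that is monotone for the inclusion of diagrams,
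\begin{equation}\label{monotone}
\SW[\mathcal A]\leq2\,\proba[\mathcal A].
\end{equation}
Under $\proba$, the particles have law proportional to $\prod_{i<j}(x_i-x_j)^2\prod_ia^{x_i}/x_i!$, see \cite{Joh01} or \cite[Lemma 4.2]{BO07}. This \textbf{Charlier ensemble} is determinantal, and its kernel is the orthogonal projection $K$ of $\ell^2(\N)$ on the first $N$ Charlier functions $\psi_0,\ldots,\psi_{N-1}$.

Let $A\psi(x)=\sqrt{x+1}\,\psi(x+1)$, so that $X=A^*A$ is the multiplication by $x$. Then $\psi_k$ is the image of the $k$-th basis vector under the Weyl operator $\exp(\sqrt a\,(A^*-A))$, and
\begin{align}
(A-\sqrt a)\psi_k&=\sqrt k\,\psi_{k-1},\qquad (A^*-\sqrt a)\psi_{k-1}=\sqrt k\,\psi_k,\label{ladder}\\
X\psi_k&=\sqrt{a(k+1)}\,\psi_{k+1}+(k+a)\psi_k+\sqrt{ak}\,\psi_{k-1}.\label{jacobi}
\end{align}
With $u=\psi_N$ and $v=\psi_{N-1}$, the Christoffel-Darboux formula reads
\begin{equation}\label{cd}
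(x-y)K(x,y)=L\,\big(u(x)v(y)-v(x)u(y)\big).
\end{equation}
We put $\rho(x)=K(x,x)$, $h=\esper h_\lambda$ and $m=h-h_\infty=\esper\,\Xi$. For a function $f$ on $\N$, let $S(f)=\sum_if(x_i)-\esper\sum_if(x_i)$. Its variance is
\begin{equation}\label{variance}
V(f)=\frac12\sum_{x,y}K(x,y)^2(f(x)-f(y))^2\leq2\sum_xf(x)^2\rho(x)(1-\rho(x)).
\end{equation}
Determinants below are taken on the range of the relevant projection.

\begin{lemma}\label{cosh}
For any bounded real function $f$,
$$0\leq\log\esper[e^{S(f)}]\leq\sum_{x,y}K(x,y)^2\big(\cosh(f(x)-f(y))-1\big)\leq e^{2\|f\|_\infty}V(f).$$
\end{lemma}
\begin{proof}
One has $\esper[e^{\sum f(x_i)}]=\det(Ke^fK)$. Since $\log y\leq y-1$,
$$\log\esper[e^{S(f)}]+\log\esper[e^{-S(f)}]=\log\det(Ke^fKe^{-f}K)\leq\tr(Ke^fKe^{-f})-N,$$
which is the sum in the statement. Both logarithms are non-negative by Jensen's inequality.
\end{proof}

\section{Some computations around the Laguerre functions}\label{laguerre}

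In this section $t,N\geq1$ are arbitrary integers, $a>0$ is the variable, and primes denote $\partial_a$. We set
$$B=\sqrt{tN},\quad\nu=\min(t,N),\quad\sigma=\frac{t+N-a}{2B},\quad\delta=(aB)^{1/3},\quad\kappa=\frac{|Q|^{3/2}}{aB}.$$
Thus $Q=4B^2(1-\sigma^2)=(a-a_-)(a_+-a)$ with $a_\pm=(\sqrt t\pm\sqrt N)^2$. The quantities $p=v(t-1)$ and $q=u(t)$ are Laguerre functions of $a$, normalized by $\int_0^\infty p^2\,da=\int_0^\infty q^2\,da=1$. Let $R=ah'$ and $W=aR''$, where $h=h(t)$. Translating the disc in the definition of $h_\infty$ gives $ah_\infty'=R_\infty:=\sqrt{\max(Q,0)}/2\pi$. Also, $m=m(t)$ vanishes at $a=0$ and at $a=\infty$.

\begin{lemma}\label{identities}
One has $\int_0^\infty m\,da=\int_0^\infty\sigma m\,da=0$ and $\int_0^\infty R\,da=B^2$. Moreover,
\begin{align}
R&=B^2(p^2+q^2-2\sigma pq)=n\,(u^2+v^2-suv)(t),\label{R}\\
R'&=Bpq=t\,(\rho(t-1)-\rho(t)),\label{Rprime}\\
W&=B^2(q^2-p^2),\qquad aW'=2B\sigma R-QR'.\label{W}
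\end{align}
\end{lemma}
\begin{proof}
By \eqref{ladder},
\begin{equation}\label{transfer}
\sqrt a\,u(t-1)=\sqrt t\,q-\sqrt N\,p,\qquad\sqrt a\,v(t)=\sqrt t\,p-\sqrt N\,q.
\end{equation}
Since $2\sqrt a\,\psi_k'=(A^*-A)\psi_k$, this gives $aq'=B(\sigma q-p)$ and $ap'=B(q-\sigma p)$. Similarly $2\sqrt a\,K'=[A^*-A,K]$, so $R=\sqrt{at}\,K(t-1,t)$. Now \eqref{R} follows from \eqref{cd} and \eqref{transfer}, and differentiation gives $R'=Bpq$ and \eqref{W}. The last equality in \eqref{Rprime} is the entry $(t-1,t)$ of $[A,K]=-\sqrt N\,v\otimes u$.

Integration by parts gives $\int\sigma pq=\int R/2B^2$, so $\int R=B^2$ by \eqref{R}. It also gives $0=\int aW'=6B\int\sigma R$. The function $R_\infty$ has the same two moments, and $am'=R-R_\infty$, whence the identities for $m$.
\end{proof}

\begin{proposition}[Uniform estimates]\label{uniform}
One always has $|m|\lesssim1$. If $aB\geq1/4$, then
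$$p^2+q^2\lesssim(|Q|+\delta^2)^{-1/2},\qquad0\leq R\lesssim(|Q|+\delta^2)^{1/2},\qquad|m|\lesssim(1+\kappa)^{-2/3}.$$
If in addition $Q>0$ and $\kappa\geq1$, then $R=R_\infty(1+O(1/\kappa))$. Finally, outside $[a_-,a_+]$, the function $R'$ has the sign of $\sigma$.
\end{proposition}
\begin{proof}
\emph{Preliminaries.} Since $|R'|\leq B$ and $Q\leq4aB$, one has $|R|\leq aB$ and $R_\infty\leq\sqrt{aB}$. So for $aB\leq1/4$ the functions $h$ and $h_\infty$ vary by $O(1)$, and $|m|\lesssim1$.

Next, consider a \textbf{transition zone} $Z=\{aB\geq1/4,\ \kappa\lesssim1\}$. Since $|Q|\geq2B\dist(a,\{a_\pm\})$, this distance is $\lesssim a/\delta$ on $Z$. The part of $Z$ where $\delta$ is bounded has bounded logarithmic length. On the rest, $a\asymp a_\pm$ and $|a-a_\pm|\lesssim a_\pm/\delta(a_\pm)$. Hence
\begin{equation}\label{zone}
\int_Z\delta\,\frac{da}a\lesssim1 .
\end{equation}

On $(a_-,a_+)$, put $d\tau=B\,da/Q$ and $a_*=t+N$. Then $d\log\kappa/d\tau=6\sigma-Q/aB$. This is bounded, at least $1/2$ for $\sigma\geq3/4$, and at most $-1/2$ for $\sigma\leq-3/4$. So, up to constants, $\kappa$ decreases exponentially in $\tau$ on both sides of $a_*$. Therefore $\kappa\lesssim\kappa(a_*)=8B^2/(t+N)\asymp\nu$ and
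\begin{equation}\label{tau}
\Big|\int_{a_*}^a\kappa^{-j}\,d\tau\Big|\lesssim\kappa(a)^{-j},\qquad j=1,2.
\end{equation}
Note that $\kappa(a_*)\geq4$. Let $\mathcal J$ be the largest interval containing $a_*$ on which $\kappa\geq4$. One has $aB\geq1/4$ on $\mathcal J$, and $\kappa\lesssim1$ on the rest of $[a_-,a_+]$.\medskip

\emph{Upper bounds on $[a_-,a_+]$.} Write $2R=B^2((1-\sigma)(q+p)^2+(1+\sigma)(q-p)^2)$ and $G=R/\sqrt Q$. Then
\begin{equation}\label{algebraic}
Q(p^2+q^2)\leq8R,\quad|R'|\leq\frac{4BG}{\sqrt Q},\quad|W|\leq2BG,\quad|W|\leq B\sqrt{2R(p^2+q^2)}.
\end{equation}
Let $\epsilon=1/\kappa$. Since $1/a\leq4B/Q$, one has $|\epsilon'|\lesssim\epsilon B/Q$ and $|(a\epsilon')'|\lesssim a\epsilon B^2/Q^2$. By \eqref{W}, $G'=-\epsilon W'/B$, so
$$G_1=G+\epsilon W/B\quad\text{satisfies}\quad G_1'=\epsilon'W/B.$$
On $\mathcal J$ we get $G_1\asymp G$ and $|d\log G_1|\lesssim\epsilon\,d\tau$. By \eqref{tau}, $G\asymp G(a_*)$ on $\mathcal J$.

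Consider $Y=R+\delta^2(p^2+q^2)$, which is $\asymp R$ on $\mathcal J$. From $a(p^2+q^2)'=2\sigma W/B$ and \eqref{algebraic} we get $|aY'|\lesssim\delta Y$ when $aB\geq1/4$. Gronwall's lemma and \eqref{zone} then show that $Y\asymp G(a_*)\sqrt{Q+\delta^2}$ on all of $[a_-,a_+]\cap\{aB\geq1/4\}$. Integrating over $|\sigma|\leq1/2$ and using the normalizations of $R$, $p$ and $q$, we find $G(a_*)\lesssim1$. This proves the bounds on $R$ and $p^2+q^2$ in this range, and also $|W|\lesssim B$.\medskip

\emph{Outside $[a_-,a_+]$.} Here $aW'=B^3((\sigma+1)(q-p)^2+(\sigma-1)(q+p)^2)$ has the sign of $\sigma$, and its modulus is at least $\sqrt{|Q|}\,|W|$. The functions $W$, $R'$ and $R$ vanish at the outer end, $0$ or $\infty$, of each of the two intervals. Hence $W\geq0$, $R'$ has the sign of $\sigma$, and $R\geq0$. Moreover $R$ and $p^2+q^2$ decrease away from $a_\pm$.

Suppose $aB\geq1/4$, and let $\Phi=|\int_{a_\pm}^a\sqrt{|Q|}\,da/a|$. Then $W\lesssim Be^{-\Phi}$ from $a_\pm$ to the outer end. Since $a\leq(t+N)(1+|\sigma|)$,
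\begin{equation}\label{agmon}
\Phi\geq2\nu\int_1^{|\sigma|}\sqrt{\frac{y-1}{y+1}}\,dy .
\end{equation}
Both $1/|Q|$ and $a/|Q|$ decrease away from $a_\pm$. Three integrations from the outer end therefore give
$$|R'|\lesssim\frac{Be^{-\Phi}}{\sqrt{|Q|}},\qquad R\lesssim\frac{e^{-\Phi}\sqrt{|Q|}}\kappa,\qquad|m|\lesssim\frac{e^{-\Phi}}\kappa .$$
For $\kappa\geq1$ these imply the stated bounds, because $p^2+q^2=R/B^2+2\sigma R'/B\lesssim\sigma^2e^{-\Phi}|Q|^{-1/2}$. For $\kappa\leq1$, \eqref{zone} gives $\delta\asymp\delta(a_\pm)$ and $\Phi\lesssim1$. The bounds on $R$ and $p^2+q^2$ then follow from monotonicity, and $|m|\lesssim1$ from one more use of \eqref{zone}. In both cases $|m|\lesssim e^{-\Phi}$. Adding the range $aB\leq1/4$ and using \eqref{agmon}, we get
\begin{equation}\label{tails}
\int_{|\sigma|\geq1}|\sigma m|\,da\lesssim B\nu^{-2/3}.
\end{equation}

\emph{The second order.} On $\mathcal J$, let $G_2=G_1-a\epsilon'R'/B=G_1+O(\epsilon^2)$. Then $G_2'=-(a\epsilon')'R'/B=O(\epsilon^2B/Q)$. By \eqref{tau}, $G=G_*-\epsilon W/B+O(\epsilon^2)$ with $G_*=G_2(a_*)=O(1)$. Consequently
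$$h'-2\pi G_*h_\infty'=-\frac WQ+O\Big(\frac{\epsilon B}Q\Big)=-\Big(\frac{aR'}Q\Big)'+O\Big(\frac{\epsilon B}Q\Big),\qquad\frac{aR'}Q=O(\epsilon).$$
On $[a_-,a_+]\setminus\mathcal J$, both $h$ and $h_\infty$ vary by $O(1)$, by \eqref{zone} and the preliminaries. Let $\mu=(h_\infty-h_\infty(a_-))/\nu$, which increases from $0$ to $1$. We obtain on $[a_-,a_+]$
$$m=C_1+C_2\,\mu+O\big((1+\kappa)^{-1}\big),\qquad C_2=(2\pi G_*-1)\nu,$$
for some number $C_1$. Since $\kappa\gtrsim\nu(1-\sigma^2)^{3/2}$, the error has integral $O(\nu^{-2/3})$ with respect to $d\sigma$. Lemma \ref{identities} and \eqref{tails} thus show that $C_1+C_2\mu$ has integrals $O(\nu^{-2/3})$ against $d\sigma$ and $\sigma\,d\sigma$ on $[-1,1]$. As $|\int\sigma\mu\,d\sigma|=\frac12\int(1-\sigma^2)\,|d\mu|\gtrsim1$, both $C_1$ and $C_2$ are $O(\nu^{-2/3})$. Since $\kappa\lesssim\nu$, the remaining claims follow.
\end{proof}

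\section{Mean and exponential moments of the deviation}\label{moments}

We return to fixed $a$. For $t\geq0$ and $|s|\leq6$, set
$$d=\min|t-t_\pm|,\qquad\ell=(c(t+1))^{1/3},\qquad\tilde d=d+\ell.$$
If $c\notin[1/20,20]$, then $t\asymp N+a$ in this window. Distinguishing this case from $c\asymp1$, one checks that $1\lesssim\ell=o(L)$ and $c\lesssim\ell^2$. In particular $\tilde d$ is Lipschitz. For $t\geq1$ one has $aB\geq1/4$, $|Q|\asymp Ld$, $\delta^2\asymp L\ell$ and $\kappa\asymp(d/\ell)^{3/2}$. In the bulk, $t\geq d$, and \eqref{gamma} gives
\begin{equation}\label{bulk}
\kappa\asymp d\sin\gamma\lesssim\Lambda,\qquad|\gamma'(t)|\lesssim(ctd)^{-1/2}\asymp\kappa/d^2 .
\end{equation}

Proposition \ref{uniform} and \eqref{R} imply, at every site $x\in\N$ with $|s|\leq5$,
\begin{equation}\label{uv}
u^2+v^2\lesssim(L\tilde d)^{-1/2},\qquad(u\mp v)^2\lesssim(\tilde d/L^3)^{1/2}\quad\text{if }\pm s\geq-1.
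\end{equation}
For the second bound, write $(u\mp v)^2=R/n+(s\mp2)uv$. If $x=0$ is in the window, then $c\asymp1$, $u(0)=-cv(0)$ and $u^2+v^2-suv=0$ there, so this site is no exception.

\begin{proposition}[The mean]\label{mean}
One has $\|m\|_\infty\lesssim1$ and $\rho\lesssim N/L$. If $F\in H^{1/2}(\R)$ is supported in $|s|\leq4$, then $|\scal{F'}{m}|\lesssim[F]$ and $\scal{F'}{m}\to0$. With probability tending to $1$, under $\proba$ and under $\SW$, the function $\Xi$ is supported in $|s|\leq3$.
\end{proposition}
\begin{proof}
The function $m$ is $1$-Lipschitz in $t$ and bounded at the integers, so it is bounded. Let $\ell_\pm=\ell(t_\pm)$. Cover $|s|\leq4$ by a Whitney family of intervals $I$. For each edge, there is one central interval of length $\asymp\ell_\pm$. For each $j\geq1$, there are $O(1)$ intervals whose length and distance to the edge are $\asymp2^j\ell_\pm$, with $2I$ still at a comparable distance. On such an interval $\ell^3\leq\ell_\pm^3+cd\lesssim2^j\ell_\pm^3$, so $\kappa\gtrsim2^j$. We claim that for some $k_I\gtrsim2^j$,
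\begin{equation}\label{whitney}
|m|\lesssim k_I^{-2/3}\quad\text{and}\quad|\partial_tm|\lesssim k_I^{1/6}/|I|\quad\text{on }I.
\end{equation}
This is trivial when $|I|$ is bounded. Otherwise, recall that $\partial_tm=\gamma/\pi-\rho(\lfloor t\rfloor)$ for $t>0$. By \eqref{Rprime}, $|\rho(t)-\rho(t-1)|\lesssim(ct\tilde d)^{-1/2}$.

On a central interval, $t\asymp t_\pm$, so $\partial_tm$ varies by $O(1/|I|)$, and $k_I=1$ works. In the bulk, take $k_I\asymp\kappa\lesssim|I|$. By \eqref{bulk}, the slope varies by $O(k_Ir/|I|^2)$ over a length $r\geq1$. So the bound on $m$ extends from the integers to $I$, and
$$|\partial_tm|\lesssim k_I^{-2/3}/r+k_Ir/|I|^2.$$
Choose $r\asymp|I|k_I^{-5/6}$. Outside the bulk, the sign of $R'$ shows that $|m|$ is monotone and convex. Its slope is then $\lesssim\sup_{2I}|m|/|I|$, and $k_I=2^j$ works. This proves \eqref{whitney}.

Let $(\chi_I)$ be a smooth partition of unity adapted to the cover. From $[g]^2\lesssim\|g\|_2\|g'\|_2$ we get $[\chi_Im]\lesssim k_I^{-1/4}$. These bounds are summable, whence $|\scal{F'}{m}|\lesssim[F]$. Since $\ell_\pm=o(L)$, \eqref{whitney} gives $m(s)\to0$ for $s\neq\pm2$. So $\scal{F'}{m}\to0$ for smooth $F$, and then for all $F$ by density.

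The bound on $\rho$ is trivial for $c\leq2$. For $c\geq2$ it follows from $\gamma\lesssim1/c$, $|I|\gtrsim LN^{-2/3}$ and $k_I\lesssim N$, together with the monotonicity of $\rho$ outside the bulk. Finally, at integers $t$ with $s=\pm5/2+o(1)$, the variable $\Xi_t$ is an integer of deterministic sign whose mean tends to $0$. It thus vanishes with high probability, and \eqref{monotone} applies.
\end{proof}

\begin{proposition}[Exponential moments]\label{exponential}
If $F$ is real and supported in $|s|\leq4$, then
$$\log\esper[e^{S(\bar F)}]\lesssim[F]^2e^{C[F]^2}\qquad\text{and}\qquad V(\bar F)\lesssim[F]^2.$$
For any bounded real $F$, one has $V(\bar F)\lesssim[F]^2_{(t_-,t_+)}+\|F\|_\infty^2$.
\end{proposition}
\begin{proof}
Let $\omega_r(x)=(1+r/\tilde d(x))^{1/2}$. For two sites of the window $|s|\leq5$ at distance $r\geq1$,
\begin{equation}\label{kernel}
K(x,y)^2\lesssim r^{-2}\,\omega_r(x)\,\omega_r(y).
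\end{equation}
Indeed, if $r\geq L$, use \eqref{cd} and the first bound in \eqref{uv}. If $r\leq L$, both sites satisfy $\pm s\geq-1$ for the same sign. One can then replace $u$ by $u\mp v$ in \eqref{cd}, which gives $r^2K^2\lesssim(\tilde d(x)+\tilde d(y))/(\tilde d(x)\tilde d(y))^{1/2}$.

The average of $\omega_r^{3/2}$ over the sites of an interval of length $\asymp r$ is bounded. Let $\varphi=\cosh-1$ and $\delta F=F(x)-F(y)$. Group the pairs of sites according to the triple $I$ of a dyadic interval of length $\asymp r$ that contains both cells. By the inequalities of H\"older and Jensen, the window contributes to the sum in Lemma \ref{cosh} at most a constant times
$$\sum_I\Big(\fint_{I^2}\varphi(\delta F)^3\Big)^{1/3}\leq\sum_I\Big(\fint_{I^2}|\delta F|^8\Big)^{1/4}\Big(\fint_{I^2}e^{12|\delta F|}\Big)^{1/12}.$$
The last factor is $\lesssim e^{C[F]^2}$, by the scale invariant form of Trudinger's inequality (see \cite{Oza95}):
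\begin{equation}\label{trudinger}
\fint_I\exp\Big|F-\fint_IF\Big|\lesssim e^{C[F]_I^2}.
\end{equation}
By the Sobolev embedding $H^{3/8}\subset L^8$, the first factor is
$$\lesssim\iint_{I^2}\frac{|\delta F|^2}{|x-y|^2}\Big(\frac{|x-y|}{|I|}\Big)^{1/4}dx\,dy,$$
and the sum of these terms over $I$ is $\lesssim[F]^2$.

There remain the pairs with $x$ in the support of $\bar F$ and $y$ outside the window. By \eqref{cd}, $\sum_yK(x,y)^2\lesssim u(x)^2+v(x)^2\lesssim\omega_L(x)/L$. Since $F$ vanishes on a fifth of the window, these pairs contribute one more term of the same form, with $I$ the whole window. This proves the first bound, and the second follows by homogeneity.

For the last one, extend the restriction of $F$ to the bulk by reflection and cut it off. The difference with $F$ lives outside the bulk. There $\sum\rho(1-\rho)\lesssim1$, because $m$ is bounded, and \eqref{variance} applies.
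\end{proof}

\section{Gaussian fluctuations and depoissonization}\label{depoisson}

Let $\hat F_k$ be the Fourier coefficients of $\phi\mapsto F(2\cos\phi)$. Then $\scal{F'}{\Xi_\infty}=\sum_{k\geq2}\sqrt k\,\hat F_k\xi_k$ has variance $\mathscr V(F)=\sum_{k\geq2}k\hat F_k^2$. Recall the classical identity
\begin{equation}\label{douglas}
\sum_{k\geq1}k|\hat F_k|^2=\frac1{4\pi^2}\iint_{[-2,2]^2}\Big|\frac{F(x)-F(y)}{x-y}\Big|^2\frac{(4-xy)\,dx\,dy}{\sqrt{(4-x^2)(4-y^2)}}\geq\frac{[F]^2_{(-2,2)}}{4\pi^2}.
\end{equation}
By \eqref{jacobi}, the Jacobi matrix of the variable $s$, seen from the index $N$, converges entrywise to the matrix with symbol $2\cos\phi$. This uses only $\Lambda\to\infty$. Hence, for polynomials $g$ in $s$ and fixed $j,l\in\Z$,
\begin{equation}\label{rightlimit}
\langle\psi_{N+j},g\,\psi_{N+l}\rangle\to\hat g_{j-l}.
\end{equation}
In particular, the moments of the measures $\psi_{N+j}^2$ converge to those of the arcsine law on $[-2,2]$.

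\begin{lemma}\label{poissonclt}
Let $F\in H^{1/2}(\R)$ be real and supported in $[-4,4]$, and let $T=(|\lambda|-n)/L$. Under $\proba$, the pair $(S(\bar F),T)$ converges in law to $(\hat F_1\xi_1+\scal{F'}{\Xi_\infty},\xi_1)$, where $\xi_1$ is a further independent standard normal variable.
\end{lemma}
\begin{proof}
Note that $T=S(s)$. By \cite[Corollary 2.2]{BD17}, the above convergence of the Jacobi matrix implies that $S(P)\to\mathcal N(0,\sum_{k\geq1}k\hat P_k^2)$ for every real polynomial $P$. The same holds for $\bar P$, a polynomial whose coefficients tend to those of $P$.

If $F$ is smooth, choose $P$ with $|F'-P'|\leq\eps$ on $[-6,6]$. By \eqref{cd} and \eqref{rightlimit}, $V(\bar F-\bar P)\lesssim\eps^2+o(1)$. With \eqref{douglas}, this gives the result for smooth $F$. Proposition \ref{exponential} and Fatou's lemma then show that $\sum k\hat F_k^2\lesssim[F]^2$, and the general case follows by density.
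\end{proof}

To condition on $T=0$, we need an integrable bound on its characteristic function, stable under perturbations of $K$. For orthogonal projections of rank $N$, let $\dist(K_1,K_2)=\|K_1-K_2\|_{\mathrm{HS}}/\sqrt2$. Let $U_\tau=e^{\I\tau X/L}$, and let $\Gamma(\tau)$ be the product of the $N$ largest singular values $\varsigma_i$ of $K_1U_\tau K_2$. Since $\sum(1-\varsigma_i^2)=\dist(K_1,U_\tau K_2U_\tau^*)^2$,
\begin{equation}\label{angles}
\Gamma(\tau)\leq\exp\big(-\tfrac12\dist(K_1,U_\tau K_2U_\tau^*)^2\big).
\end{equation}

\begin{lemma}\label{fourier}
For $|\tau|\leq\pi L$, one has $1+\dist(K,U_\tau KU_\tau^*)^2\gtrsim\min(|\tau|,N)$. Suppose that $\dist(K,K_i)\leq b$ for $i=1,2$, and that $\sum_xK_1(x,x)K_2(x,x)\leq bN^4/L$. Then
$$\int_{\tau_0\leq|\tau|\leq\pi L}\Gamma(\tau)\,d\tau\leq C_b\,(e^{-\tau_0/C}+e^{-N/C}).$$
\end{lemma}
\begin{proof}
Conjugation by $U_\tau$ rotates the parameter $\sqrt a$ of the Weyl operator by the angle $\tau/L$. By the Weyl relations, $\dist(K,U_\tau KU_\tau^*)^2$ is therefore the value of $h(N)$ at the parameter $a'=a|e^{\I\tau/L}-1|^2\asymp\tau^2/N$. At this parameter $h_\infty(N)\gtrsim\min(\sqrt{Na'},N)$, and $|m|\lesssim1$. This is the first claim.

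By the triangle inequality, $\dist(K_1,U_\tau K_2U_\tau^*)\geq\dist(K,U_\tau KU_\tau^*)-2b$. Treating two of the singular values separately in \eqref{angles}, we get
$$\Gamma(\tau)\leq C_b\,e^{-\min(|\tau|,N)/C}\min\big(1,\|K_1U_\tau K_2\|_{\mathrm{HS}}^2\big).$$
For the range $|\tau|\geq N$, use
$$\int_{-\pi L}^{\pi L}\|K_1U_\tau K_2\|^2_{\mathrm{HS}}\,d\tau=2\pi L\sum_xK_1(x,x)K_2(x,x)\leq2\pi bN^4.\qedhere$$
\end{proof}

\section{The optimal form of Kerov's central limit theorem}\label{kerov}

We denote by $\esper_n$ the expectation under $\SW$, and we allow $N=\infty$, which means the Plancherel measure with $c=0$.

\begin{theorem}[Central limit theorem with optimal regularity]\label{main}
Let $n$ and $N$ go to infinity in any way, and let $\lambda$ have law $\SW$.
\begin{enumerate}
\item For real $F\in H^{1/2}_{\mathrm{loc}}(\R)$, the variables $\scal{F'}{\Xi}$ converge jointly in law to $\scal{F'}{\Xi_\infty}$. If $F$ is supported in $[-4,4]$, then moreover
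$$\esper_n\big[e^{\scal{F'}{\Xi}}\big]\to e^{\mathscr V(F)/2}.$$
\item For every $\eps>0$, $\Xi$ converges in law to $\Xi_\infty$ in $H^{-\eps}(\R)$.
\item If $F\in L^1_{\mathrm{loc}}(\R)$ is real and $F\notin H^{1/2}(-2,2)$, then $\scal{F'}{\Xi}-b_n$ is not tight, for any constants $b_n$ and along any subsequence.
\end{enumerate}
\end{theorem}

Thus, for a test function $f=F'$ supported in $(-2,2)$, the central limit theorem holds if and only if $f\in H^{-1/2}$. Some regularity across the edges is needed in (1). Indeed, $F=\mathbf 1_{[2,\infty)}$ has $\mathscr V(F)=0$, while under the Plancherel measure $\Xi(2)$ has a non-degenerate discrete limit (\cite[Remark 7]{BS06}). One cannot take $\eps=0$ in (2), since $\Xi_\infty\notin L^2$. The condition $N\to\infty$ is necessary, since $\scal{s}{\Xi}\geq-2N$ by \eqref{pairing}.

\begin{proof}
For fixed $n$, $\SW$ tends to the Plancherel measure as $N\to\infty$, and $\Omega_c'$ tends to $\Omega_0'$ boundedly and almost everywhere. By a diagonal argument, we may therefore assume $N<\infty$.\medskip

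(1) Let $F$ be supported in $[-4,4]$ with $[F]\leq b$, and let $f=\bar F$. By Proposition \ref{exponential}, $Z=\esper[e^{S(f)}]\leq C_b$. The tilted measure $e^{S(f)}\proba/Z$ is determinantal, and its kernel is the projection $K_f$ on $e^{f/2}\operatorname{Ran}K$. Let us check that $K_1=K_2=K_f$ satisfies the hypotheses of Lemma \ref{fourier}. First,
$$e^{-\dist(K,K_f)^2}\geq\det(KK_fK)=\esper[e^{S(f)/2}]^2/Z\geq1/Z.$$
Second, by the Cauchy-Schwarz inequality, the inverse of $Ke^fK$ has norm at most $\|Ke^{-f}K\|\leq\sum e^{-f}\rho$. By \eqref{trudinger} and $\rho\lesssim N/L$, one has $\sum e^{2|f|}\rho\leq C_bN$. Hence $K_f(x,x)\leq C_bNe^{f(x)}\rho(x)$, and $\sum K_f(x,x)^2\leq C_bN^4/L$.

Fourier inversion gives
\begin{equation}\label{inversion}
\esper_n[e^{S(f)}]=\frac1{2\pi L\,\proba[T=0]}\int_{-\pi L}^{\pi L}\esper[e^{S(f)+\I\tau T}]\,d\tau,
\end{equation}
and the prefactor tends to $1/\sqrt{2\pi}$. The integrand has modulus $Z\,\Gamma(\tau)$, so \eqref{inversion} is at most $C_b$. By Lemma \ref{poissonclt} and the bound on $\esper[e^{2S(f)}]$, the integrand tends to $\exp(\frac12\mathscr V(F)+\frac12(\hat F_1+\I\tau)^2)$. Lemma \ref{fourier} allows us to integrate, and \eqref{inversion} tends to $e^{\mathscr V(F)/2}$.

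Now $\scal{F'}{\Xi}=S(f)+\scal{F'}{m}$, so Proposition \ref{mean} gives the convergence of Laplace transforms. Joint convergence in law follows by linearity. A general $F$ can be cut off, since $\Xi$ is supported in $[-3,3]$ with high probability.\medskip

(2) By homogeneity, the bound just proved gives $\esper_n|\scal{F'}{\Xi}|^2\lesssim[F]^2$ for $F$ supported in $[-4,4]$. Let $\chi$ be a smooth cutoff equal to $1$ on $[-3,3]$. The function $F(s)=\chi(s)(e^{\I\xi s}-1)/\I\xi$ has $[F]^2\lesssim(1+|\xi|)^{-1}$. So, on the event that $\Xi$ is supported in $[-3,3]$, the expectation of $\|\Xi\|^2_{H^{-\eps/2}}$ is $\lesssim\int(1+|\xi|)^{-1-\eps}d\xi$. Rellich's theorem gives tightness in $H^{-\eps}$, and (1) identifies the limit.\medskip

(3) Suppose that tightness holds along the sequence. Let $g_\theta=e^{\I\theta\bar F}$ and $D(\theta)=\dist(K,g_\theta^*Kg_\theta)$. This is a continuous function of $\theta$, with $D(0)=0$. By \eqref{uv} and \eqref{jacobi}, the measures $\psi_{N+j}^2$, spread over the cells, have uniformly integrable densities in $s$ on $[-5,5]$. Their mass outside this interval tends to $0$.

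Suppose that $\theta\to0$ and $D(\theta)=b$ along some subsequence. Then $\|(g_\theta-1)u\|+\|(g_\theta-1)v\|\to0$. Put $K_1=g_\theta^*Kg_\theta$ and $K_2=K$. By \eqref{cd},
$$U_\tau KU_\tau^*-K=\I\int_0^\tau U_y\,(u\otimes v-v\otimes u)\,U_y^*\,dy.$$
So this operator is asymptotically orthogonal to $K_1-K$, uniformly for bounded $\tau$, and
$$\dist(K_1,U_\tau KU_\tau^*)^2=b^2+\dist(K,U_\tau KU_\tau^*)^2+o(1).$$
Fourier inversion, \eqref{angles} and Lemma \ref{fourier} now give $\limsup|\esper_n[e^{\I\theta S(\bar F)}]|\leq Ce^{-b^2/2}$, with $C$ absolute. But tightness forces this modulus to tend to $1$. Fixing $b$ large enough, we conclude that there is $\theta_0>0$ such that eventually $D\leq b$ on $[0,\theta_0]$.

By uniform integrability, \eqref{rightlimit} extends to $g_\theta$, with limit the Fourier coefficients of $e^{\I\theta F(2\cos\phi)}$. Since
$$D(\theta)^2=\sum_{j\geq0,\ 1\leq l\leq N}|\langle\psi_{N+j},g_\theta\psi_{N-l}\rangle|^2,$$
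Fatou's lemma and \eqref{douglas} show that $e^{\I\theta F}\in H^{1/2}(-2,2)$ for $0\leq\theta\leq\theta_0$.

On an interval, every unimodular $H^{1/2}$ function has a real logarithmic phase in $H^{1/2}$, and every integer-valued $H^{1/2}$ function is constant (\cite{BBM00}). Write $e^{\I\theta_0F/2^j}=e^{\I\varphi_j}$ with $\varphi_j\in H^{1/2}$. Then $2^j\varphi_j-\varphi_0$ is constant, so the increments of $\theta_0F-\varphi_0$ lie in $2^{j+1}\pi\Z$ for all $j$. They must vanish, and $F\in H^{1/2}(-2,2)$.
\end{proof}

\section{Mesoscopic cumulants of the deviation}\label{meso}

Let $r_z=(X-z)^{-1}$ for $z\notin\R$. Factor the rank two commutator as $[X,K]=w\tilde w$, with $w:\C^2\to\ell^2$ and $\tilde w:\ell^2\to\C^2$. Define the matrix $e$ by $Kw=we$, and set $\Pi(z)=e+\tilde wr_zw$. Since $[K,r_z]=r_zw\tilde wr_z$,
$$Kr_zw=r_zw\,\Pi(z).$$
Thus $\Pi(z)$ is an idempotent, of trace $1$. It is defined up to conjugation by a constant matrix. We denote by $k_j(z_1,\ldots,z_j)$ the joint cumulant of the $S(r_{z_i})$. The next formula is that of \cite{BE09}; we include a proof in our setting.

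\begin{lemma}\label{cyclic}
One has $k_2(z,z')=(\tr\Pi(z)\Pi(z')-1)/(z-z')^2$. For $j\geq3$,
$$k_j=(-1)^{j-1}\sum_{\text{cyclic orders}}\frac{\tr\,\Pi(z_1)\cdots\Pi(z_j)}{(z_1-z_2)\cdots(z_j-z_1)},$$
and this expression vanishes if the $\Pi(z_i)$ are replaced by commuting matrices.
\end{lemma}
\begin{proof}
The first formula follows from $k_2=-\frac12\tr([K,r_z][K,r_{z'}])$ and the resolvent identity. It holds, with the same definitions, after any bounded real tilt of the Charlier weight.

Tilt further by $e^{\eps S(f)}$ and conjugate the kernel by $e^{-\eps f/2}$, which does not affect $\Pi$. The derivative of the kernel at $\eps=0$ is $Kf(1-K)$. By linearity we may take $f=r_y$, so that $\dot K=r_yw\,\Pi(y)\,\tilde wr_y$ and
$$[X,\dot K]=w\,\Pi(y)\,\tilde wr_y-r_yw\,\Pi(y)\,\tilde w.$$
Up to an infinitesimal change of basis of $\C^2$, this gives $\dot w=-r_yw\Pi(y)$ and $\dot{\tilde w}=\Pi(y)\tilde wr_y$. Differentiating $Kw=we$ gives $\dot e=0$. Therefore
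$$\dot\Pi(z)=\frac{[\Pi(y),\Pi(z)]}{z-y}.$$
Applied to a cumulant, this derivation adds the variable $S(r_y)$. Applied to a term of the cyclic sum, it inserts $y$ at each position, with a change of sign. This proves the formula by induction, and every resulting term comes from a commutator.
\end{proof}

Set $M=\log\Lambda$. Given a point $t_0$ of the bulk, with associated quantities $d_0$ and $\gamma_0$, let
$$\mathcal R(M)=\big\{z:\ |\Re z-t_0|\leq d_0/M,\quad M/\sin\gamma_0\leq|\Im z|\leq d_0/M\big\}.$$
All the estimates below are uniform in $t_0$.

\begin{lemma}\label{local}
Let $\mathsf J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For a suitable factorization, one has $\Pi(z)=\frac12(1\pm\I\mathsf J)+o(1)$ uniformly on $\mathcal R(M/4)$, the sign being that of $\Im z$.
\end{lemma}
\begin{proof}
We may assume that the region is not empty, so that $\kappa(t_0)\gtrsim M^2$. In the bulk write $s=2\cos\phi(t)$, and let $\zeta_t=u-e^{\I\phi(t)}v$. Since $\sqrt a+\sqrt Ne^{\I\phi}=\sqrt t\,e^{\I\gamma}$, formulas \eqref{R} and \eqref{transfer} give
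$$|\zeta_t(t)|^2=R/n,\qquad\zeta_t(t)=e^{\I\gamma(t)}\zeta_t(t-1).$$
Let $\zeta=\zeta_{t_0}$ and $E=\sin\phi(t_0)/\pi L\asymp(d_0/L^3)^{1/2}$. Within distance $d_0/2$ of $t_0$, one has $|\zeta_t(x)-\zeta_{t'}(x)|\lesssim\sqrt E\,|t-t'|/d_0$. Hence
$$(1-e^{-2\I\gamma(x)})\,\zeta_x(x)^2=\zeta_x(x)^2-\zeta_{x-1}(x-1)^2+O(E/d_0).$$
By \eqref{bulk} and summation by parts, the sums of $\zeta_x(x)^2$ over intervals of this range are $O(E/\sin\gamma_0)$. For $|x-t_0|\leq d_0/\sqrt M$, one also has $\zeta(x)=\zeta_x(x)+o(\sqrt E)$, and $|\zeta(x)|^2\sim E$ by Proposition \ref{uniform}.

Let $P_z(x)=\Im r_z(x)/\pi$ with $\Im z>0$. The sites farther than $d_0/\sqrt M$ from $t_0$ contribute $o(E)$ to $\sum P_z|\zeta|^2$. To see this, suppose for instance that $s_0\geq0$. For $-1\leq s\leq5$, \eqref{uv} gives $|\zeta|^2\lesssim E(\sqrt{\tilde d/d_0}+\sqrt{d_0/\tilde d})$, so these sites contribute $O(E/\sqrt M)$. The others contribute $O(\Im z/L^2)=O(E/M)$. Therefore
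$$\sum P_z|\zeta|^2=E(1+o(1)),\qquad\sum P_z\,\zeta^2=o(E).$$

Take $w=(\pi E)^{-1/2}(\Im\zeta,\Re\zeta)$ and $\tilde w=\mathsf Jw^{T}$, which is a valid factorization by \eqref{cd}. We have shown that $\Im(w^Tr_zw)=\frac12+o(1)$. Write $\Pi(z)-\frac12=\mathsf J(Y_1+\I Y_2)$ with $Y_1,Y_2$ real symmetric. Then $Y_2=\frac12+o(1)$ and $\det(Y_1+\I Y_2)=-1/4$. The real and imaginary parts of this equation give $\det Y_1=o(1)$ and $\tr Y_1=o(\|Y_1\|)$. Hence $Y_1=o(1)$. The lower half-plane follows by conjugation.
\end{proof}

For $\eta\leq\eta'$, define
$$F_{t,\eta}(x)=\frac1\pi\arctan\frac{x-t}\eta,\qquad Y(t;\eta,\eta')=S(\bar F_{t,\eta}-\bar F_{t,\eta'}).$$
We call this variable \textbf{admissible} if $t+\I\eta$ and $t+\I\eta'$ lie in $\mathcal R(M)$.

\begin{proposition}[Gaussian large deviations]\label{gaussian}
Let $Y$ be a linear combination of a bounded number of admissible variables, with bounded real coefficients. Then $\log\esper[e^Y]=\frac12\Var Y+o(M)$. Up to $o(M)$, the covariance of two admissible variables $Y(t;\eta_1,\eta_2)$ and $Y(t';\eta_1',\eta_2')$ is
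$$-\frac1{2\pi^2}\Re\int_{\eta_1}^{\eta_2}\!\!\int_{\eta_1'}^{\eta_2'}\frac{dy'\,dy}{(t-t'+\I(y+y'))^2}.$$
For $t=t'$, this is $1/2\pi^2$ times the logarithmic length of $[\eta_1,\eta_2]\cap[\eta_1',\eta_2']$, up to $O(1)$. For $\eta_2'\leq|t-t'|$, it is $O(1)$.
\end{proposition}
\begin{proof}
Let $k_j^0$ be the expression of Lemma \ref{cyclic} computed with the matrices $\frac12(1\pm\I\mathsf J)$. It is $0$, except that $k_2^0=-(z-z')^{-2}$ for points in opposite half-planes. By Lemma \ref{local},
$$|k_j-k_j^0|\leq o(1)\sum_{\text{cyclic orders}}\ \prod_i|z_i-z_{i+1}|^{-1}.$$
The function $|k_j-k_j^0|^{1/j}$ is plurisubharmonic. Average it over the discs of centres $z_i$ and radii $y_i/2$, where $y_i=|\Im z_i|$. The average of $|z_i-z_{i+1}|^{-1}$ is $\lesssim1/\max(y_i,y_{i+1})$. By H\"older's inequality,
$$|k_j-k_j^0|\leq o(1)\,\frac{\min y_i}{\max y_i}\,\prod_i\frac1{y_i}.$$
Now $F_{t,\eta}-F_{t,\eta'}=\frac1\pi\int_\eta^{\eta'}\Re r_{t+\I y}\,dy$, and averaging over cells only shifts $t$ by at most $1=o(y)$. The above bound integrates to $o(M)$, since $d_0\sin\gamma_0\lesssim\Lambda$. This gives the covariance, and shows that each cumulant of $Y$ of order at least $3$ is $o(M)$.

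Write $Y=S(f)$, with $f$ bounded and $V(f)=O(M)$. The determinant $\det(Ke^{\theta f}K)$ does not vanish in the strip $|\Im\theta|\,\|f\|_\infty<\pi/2$, because $\Re e^{\theta f}>0$ there. So $M^{-1}\log\esper[e^{\theta Y}]$ is holomorphic in a fixed strip, and it vanishes at $0$. By Lemma \ref{cosh}, its real part is locally bounded above. These functions thus form a normal family, and Vitali's theorem concludes the proof.
\end{proof}

\section{The maximal deviation from the limit shape}\label{max}

\begin{theorem}[Exact rate of convergence to the limit shape]\label{maximum}
Let $n$ and $N$ go to infinity in any way, $N=\infty$ being allowed. Under $\SW$, both $\max\Xi/\log\Lambda$ and $\max(-\Xi)/\log\Lambda$ converge in probability to $1/\pi$. In particular,
$$\frac{\sqrt n}{\log\min(N,\sqrt n)}\,\|\lambda^*-\Omega_c\|_\infty\to\frac2\pi.$$
\end{theorem}
\begin{proof}
As before we may assume $N<\infty$. By \eqref{monotone}, it is enough to work under $\proba$. We treat $\max\Xi$; the other case is identical.

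Let $t$ be in the bulk, and let $\eta_0=\min(d,1/\sin\gamma)\leq\eta\leq\eta'\leq d$. We claim that
\begin{equation}\label{remainder}
\Var\big(\Xi_t-Y(t;\eta,\eta')\big)\lesssim1+\log\frac\eta{\eta_0}+\log\frac d{\eta'}.
\end{equation}
Indeed, $\Xi_t-m(t)$ is the linear statistic of $\mathbf 1_{[t,\infty)}$, averaged over cells. Replace this step by a function that is linear on the interval of length $\eta_0$ centred at $t$. On that interval $\sum\rho(1-\rho)\lesssim1$, since $\int\sin\gamma\lesssim1$ there and $m$ is bounded. By \eqref{variance}, the replacement costs $O(1)$ in variance. What remains is a bounded function whose squared seminorm on $(t_-,t_+)$ is bounded by the right-hand side of \eqref{remainder}. So the claim follows from Proposition \ref{exponential}. We also have $\Var\Xi_{t_\pm}\lesssim1$.\medskip

\emph{Upper bound.} If $d\sin\gamma>M^2$, take $t_0=t$, $\eta=M/\sin\gamma$ and $\eta'=d/M$. Otherwise take $\eta=\eta'$. In both cases \eqref{remainder} is $O(\log M)$. Lemma \ref{cosh}, Proposition \ref{gaussian} and H\"older's inequality give, for fixed $\theta\in\R$ and uniformly on $[t_-,t_+]$,
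$$\log\esper[e^{\theta\,\Xi_t}]\leq\Big(\frac{\theta^2}{4\pi^2}+o(1)\Big)M.$$
Hence, for fixed $b>0$,
\begin{equation}\label{onepoint}
\proba[|\Xi_t|\geq bM]\leq\Lambda^{-\pi^2b^2+o(1)}.
\end{equation}
Up to $O(1)$, the maximum of $|\Xi|$ is attained on a deterministic set of $O(\Lambda)$ points of $[t_-,t_+]$. If $\Lambda=L$, take the edges and the integers. If $\Lambda=N$, take the edges and the points of the bulk where $h_\infty$ is an integer, and use the monotonicity of $h_\lambda$. A union bound gives $\max|\Xi|\leq(1/\pi+o(1))M$ in probability.\medskip

\emph{Lower bound on one block.} Fix $\eps>0$, then a large integer $J$, and let $\eta_j=L\Lambda^{-j/J}$. In the range $|s|\leq1$ one has $d\asymp L$ and $1/\sin\gamma\asymp L/\Lambda$. Place in this range $\asymp\Lambda^{1/J}$ disjoint blocks $I$ of length $\asymp\eta_1$, with integer endpoints. Take for $t_0$ the centre of a block $I$. For $t\in I$ and $3\leq j\leq J-1$, the variables $Y_j(t)=Y(t;\eta_j,\eta_{j-1})$ are admissible. Their variances are $M/(2\pi^2J)+o(M)$ and their mutual covariances are $o(M)$. Consider the event
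$$\mathcal A_t=\Big\{Y_j(t)\geq\frac M{\pi J}\text{ for all }j\Big\}\cap\Big\{\Big|\Xi_t-\sum_jY_j(t)\Big|\leq\eps M\Big\}.$$
By \eqref{remainder} and Lemma \ref{cosh}, the second condition fails with probability at most $\Lambda^{-2}$ if $J$ is large enough. Proposition \ref{gaussian} and the G\"artner-Ellis theorem thus give, uniformly in $t$,
$$\proba[\mathcal A_t]=\Lambda^{-(J-3)/J+o(1)}.$$
Given $t,t'\in I$, let $j\in\{2,\ldots,J-1\}$ be the smallest index with $\eta_j\leq|t-t'|$, or $j=J-1$ if there is none. The $Y_i(t')$ with $i>j$ have covariances $o(M)$ with all the variables at $t$. The exponential Chebyshev inequality for $\sum_iY_i(t)+\sum_{i>j}Y_i(t')$ gives
$$\proba[\mathcal A_t\cap\mathcal A_{t'}]\leq\proba[\mathcal A_t]\,\proba[\mathcal A_{t'}]\,\Lambda^{(j-2)/J+o(1)}.$$
The pairs of index $j$ fill a proportion $\lesssim\eta_{j-1}/\eta_1=\Lambda^{-(j-2)/J}$ of $I^2$. Applying the Cauchy-Schwarz inequality to $\int_I\mathbf 1_{\mathcal A_t}\,dt$, and taking $J\geq3/\eps$, we obtain
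$$\proba\big[\max\nolimits_I\Xi\geq(1/\pi-2\eps)M\big]\geq\Lambda^{-o(1)}.$$

\emph{Conclusion.} Let $t_I$ be the right endpoint of $I$, and let
$$\mathcal B_I=\big\{\max\nolimits_I\Xi-\Xi_{t_I}\geq(1/\pi-3\eps)M\big\}.$$
By \eqref{onepoint}, one still has $\proba[\mathcal B_I]\geq\Lambda^{-o(1)}$. The event $\mathcal B_I$ depends only on the set of particles in $I$, and is monotone in this set. Determinantal measures with projection kernels are negatively associated (\cite{Lyo03}): events that are monotone in the same direction and depend on disjoint sets of sites are negatively correlated. So the probability that no $\mathcal B_I$ occurs is at most $\prod_I(1-\proba[\mathcal B_I])\to0$.

Finally, if $J>\eps^{-2}$, then \eqref{onepoint} shows that with high probability all the $|\Xi_{t_I}|$ are at most $\eps M$. Hence $\max\Xi\geq(1/\pi-4\eps)M$ with probability tending to $1$.
\end{proof}

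Theorem \ref{maximum} concerns the leading order only. By analogy with other log-correlated fields, one expects the correction $-\frac3{4\pi}\log\log\Lambda$ to $\max\Xi$; our estimates do not prove this.

\end{document}
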